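\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\K{\mathcal{C}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\Pc{\mathcal{P}}
\def\Oc{\mathcal{O}}
\def\Eu{\mathrm{Eu}}
\def\seg{\mathrm{s}}
\def\phi{\varphi}
\renewcommand\o{\overline}

\title{Chern classes of homogeneous spaces and a kinematic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small We find the Euler characteristic of the intersection of generic translates of arbitrary subvarieties in an arbitrary homogeneous space of a connected complex algebraic group. The answer is a product of classes of polar varieties, paired with the logarithmic Chern classes of the space. The product is taken in a ring of generic conditions, which exists for every homogeneous space. For a reductive group, we prove that the classical ring of conditions exists only if the space is spherical. In the spherical case, our results solve a problem of Esterov and extend Kiritchenko's adjunction formula from hyperplane sections to all subvarieties.}

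\section{Introduction and main results}

Let $G$ be a connected complex algebraic group with Lie algebra $\g$, and let $X=G/H$ be a homogeneous space of dimension $n$. Take subvarieties $V_1,\ldots,V_m\subset X$ and generic elements $g_1,\ldots,g_m\in G$. We want to express the Euler characteristic of $g_1V_1\cap\ldots\cap g_mV_m$ through invariants of the individual $V_i$. By analogy with integral geometry, we call such an expression a {\em kinematic formula}.

The first formula of this kind is that of Bernstein, Khovanskii and Kouchnirenko for generic hypersurfaces with given Newton polytopes in a torus \cite{Kh}. Kiritchenko \cite{K1} extended it to generic hyperplane sections of reductive groups and of spherical homogeneous spaces. For this she introduced Chern classes $S_i$ of $X$ with values in the ring of conditions of De Concini and Procesi \cite{CP}. They were studied further in \cite{K2,BJ}. For arbitrary subvarieties, a kinematic formula was known when $X$ is complete (see Sch\"urmann \cite{Sch}) and when $X$ is a torus (Esterov \cite{E}). Esterov formulated his theorem for all spherical homogeneous spaces as well, and left that case open.

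Beyond spherical spaces there is a more basic obstacle: the ring of conditions need not exist \cite{CP,KK}. Let $\C^3$ act on itself by translations. Generic translates of the quadric $z=xy$ and of the plane $x=0$ meet in a line whose direction varies. Lines with different directions are inequivalent conditions, so the product of the two surfaces is undefined.

In this paper, we prove a kinematic formula with no assumptions on $G$, $H$ or the $V_i$. To get around the obstacle, we let conditions depend on generic parameters. A {\em family} in $X$ is a $G$-stable closed subvariety $\V\subset S\times X$ of pure codimension, where $S$ is a smooth irreducible quasi-projective $G$-variety. Its {\em members} are the fibers $V_s\subset X$. For instance, the translates of one subvariety form a family with $S=G$. The {\em product} of two families has members $V_s\cap W_t$. If the codimensions are complementary, the number of points in a generic member of the product is the {\em index} of the two families. Let $R(X)$ be the $\Q$-span of all families, modulo the combinations that have index zero with every family. We call it the {\em ring of generic conditions}.

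A {\em model} of $X$ is a smooth projective equivariant compactification $M$ whose boundary $D=M\setminus X$ is a simple normal crossings divisor. Let $N^*(M)$ be its ring of rational cycles modulo numerical equivalence, and let $\T_M=T_M(-\log D)$ be its logarithmic tangent bundle.

\begin{thm}\label{ring}
For every homogeneous space $X$, the product of families makes $R(X)$ a graded commutative ring. It is isomorphic to the direct limit of the rings $N^*(M)$ over all models. It contains the rational group of conditions $C^*(X)$ of De Concini and Procesi.
\end{thm}

The Chern classes of $X$ are now a linear function on this ring:
$$c_X:R(X)\to\Q,\qquad c_X(\alpha)=\int_M\alpha\cdot c(\T_M)\quad\mbox{for }\alpha\in N^*(M).$$
It does not depend on the model used (Subsection \ref{s.prelim}).

Let $V\subset X$ be a closed irreducible subvariety of codimension $c$. For $k\ge1$, its {\em polar variety} $P_k(V)$ is the closure of the set of smooth points of $V$ where $c+k-1$ generic vector fields from $\g$ fail to span the normal space. As the fields and the translate of $V$ vary, we get a family of codimension $c+k$. If $V$ is smooth, its {\em polar class} is
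$$P(V)=[V]-[P_1(V)]+[P_2(V)]-\ldots\in R(X).$$
For any constructible set $V$, the class $P(V)$ is an integer combination of such sums (Definition \ref{polar}). Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a homogeneous space of a connected complex algebraic group $G$, and let $V_1,\ldots,V_m\subset X$ be constructible sets. For generic $g_1,\ldots,g_m\in G$,
$$\chi(g_1V_1\cap\ldots\cap g_mV_m)=c_X\bigl(P(V_1)\cdots P(V_m)\bigr).$$
\end{thm}

No smoothness or nondegeneracy at infinity is required. The same formula holds for constructible functions and for generic members of families (Corollary \ref{general}). Moreover, $P(V)$ is a complete invariant for the problem (Corollary \ref{complete}). For $m=1$ we get a Gauss--Bonnet theorem on every homogeneous space, which extends that of Franecki and Kapranov for semiabelian varieties \cite{FK}.

Next we determine when the classical notions suffice. Say that {\em the classical product is defined} on $X$ if, for all subvarieties $V$ and $W$, the class of $V\cap gW$ in $C^*(X)$ is constant for $g$ in a dense open subset of $G$. Following \cite{K1}, let $S_i$ be the class of the locus where $n-i+1$ generic vector fields from $\g$ are linearly dependent.

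\begin{thm}\label{converse}
1) The classical product is defined on $X$ if and only if $n\le2$ or every model of $X$ has finitely many orbits.

2) If $G$ is reductive, the following are equivalent:

\noindent (a) $X$ is spherical;

\noindent (b) the classical product is defined on $X$;

\noindent (c) $c_X$ is the pairing with some element of $R(X)$;

\noindent (d) $c_X$ is the pairing with $1+S_1+\ldots+S_n$.
\end{thm}

The implications from (a) are due to \cite{CP,C} and \cite{K1}. The converses show that both generic parameters and the function $c_X$ are needed in Theorem \ref{main}. In the spherical case no compactification appears in the answer, and we obtain the classes sought by Esterov.

\begin{cor}\label{sphere}
Let $X$ be spherical, and let $V,W\subset X$ be constructible sets. The Chern--Schwartz--MacPherson classes of $V$ in all sufficiently large models give one and the same element of the ring of conditions, namely
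$$\langle V\rangle=(1+S_1+\ldots+S_n)\cdot P(V).$$
Its term of degree $n$ is $\chi(V)$, and $\langle V\cap gW\rangle=\langle V\rangle\langle W\rangle/\langle X\rangle$ for generic $g$.
\end{cor}

The difficulty in Theorem \ref{main} is that a model may have infinitely many orbits, and $\g$ need not generate $\T_M$. Kleiman's theorem \cite{Kl} then gives no control at the boundary. The key step is Theorem \ref{infinity}: on a large enough model, any given family is transverse to the group action at infinity. We deduce it from weak toroidalization \cite{AK,ADK}. We combine it with the logarithmic formula for Chern--Mather classes of Maxim, Rodriguez, Wang and Wu \cite{MRWW}, which builds on work of Ginsburg \cite{Gin}. Limits of intersection rings over birational models were considered without a group in \cite{Al2,DF}, and classes of equidimensional families in \cite{FL}. The use of polar varieties to express Chern classes is classical (see \cite{LT}).

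All varieties are complex and reduced, but may be reducible. {\em Generic} means lying in a dense Zariski open set. We often use that in characteristic zero the generic fiber of a morphism of varieties is reduced. The Euler characteristic is extended to constructible sets by additivity.

\section{Equivariant compactifications and the ring of generic conditions}

In this section, we show that birational modifications of a model can be approximated by equivariant ones, and then prove Theorem \ref{ring}.

\paragraph{Models.} The space $X$ has a projective equivariant compactification \cite{Br}. Resolution of singularities and principalization of ideals can be done equivariantly (\cite{Ko}, 3.9.1, 3.35 and 3.36). Hence models exist, and any two are dominated by a third. Also, any nonzero $G$-stable ideal sheaf on a model becomes invertible on some model above it. A statement holds for {\em large} models if it holds for all models dominating a fixed one.

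Call $M$ {\em log homogeneous} if $\g$ generates $\T_M$. In this case, every model $\pi:M'\to M$ is log homogeneous and $\T_{M'}=\pi^*\T_M$. Indeed, the surjection from $\g$ to $\pi^*\T_M$ factors through $\T_{M'}$, which has the same rank.

\begin{lemma}\label{approx}
Let $M_0$ be a model, let $\rho:Y\to M_0$ be a projective birational morphism from an irreducible variety, and let $Z\subset Y$ be a proper closed subset. Every large model $M$ contains an open set $U$ meeting all $G$-orbits, such that the birational map $r:M\dashrightarrow Y$ is regular on $U$ and $(r|_U)^{-1}(Z)\subset D$.
\end{lemma}

\begin{proof}
The morphism $\rho$ is the blow-up of an ideal $I_1$. Let $I_2$ be the ideal of $\rho(Z)$, and put $I=I_1I_2\ne0$. The ideal $J=\sum_{g\in G}gI$ is coherent and $G$-stable, so it is trivial on $X$. Take any model $M$ on which $J$ is invertible, and let $U$ be the open set where $I\Oc_M=J\Oc_M$.

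At a point $y\in M$, the principal ideal $J\Oc_{M,y}$ is a sum of the ideals $(gI)\Oc_{M,y}$. Since the ring is local, it equals one of them. Then $g^{-1}y\in U$, so $U$ meets every orbit. On $U$ the product $I_1I_2$ is invertible, hence so is $I_1$, and $r$ is regular. On $U\cap X$ the ideal $I_2$ is trivial, so $r(U\cap X)$ misses $Z$.
\end{proof}

By Chow's lemma and Lemma \ref{approx}, an equivariant map from $X$ to a complete $G$-variety extends to $U$, and hence to all of $M$. So large models dominate any given equivariant completion.

Let $A$ be a $G$-variety, and let $\W\subset A\times X$ be a $G$-stable closed subvariety of pure dimension $n+e$. Denote its closure in $A\times M$ by $\W_M$. Say that $M$ is {\em adapted} to $\W$ if all fibers of $\W_M\to M$ have dimension at most $e$.

\begin{lemma}\label{flat}
Large models are adapted to $\W$.
\end{lemma}

\begin{proof}
We may assume $\W$ irreducible. By the flattening theorem (\cite{RG}, 5.2.2), there is a blow-up $Y\to M_0$ such that the strict transform $\W_Y\subset A\times Y$ of $\W_{M_0}$ is flat over $Y$. Take $M$ and $U$ from Lemma \ref{approx}. The fiber of $\W_M$ over $y\in U$ lies in the fiber of $\W_Y$ over $r(y)$, so it has dimension at most $e$. By $G$-invariance the same holds for all $y\in M$.
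\end{proof}

\paragraph{Families.} Every $\W$ as above is {\em locally a product} over $X$. Indeed, let $\gamma$ be an analytic section of the orbit map $g\mapsto gx_0$ over a neighborhood $B$ of $x_0$. The map $(a,x)\mapsto(\gamma(x)a,x)$ identifies $\W_{x_0}\times B$ with the part of $\W$ over $B$, where $\W_x\subset A$ denotes the fiber over $x$. In particular, the product
$$\V_1\V_2=\V_1\times_X\V_2\subset S_1\times S_2\times X$$
of families of codimensions $c_1$ and $c_2$ is reduced and of pure codimension $c_1+c_2$. So it is again a family.

For a family $\V$ of codimension $c$, let $[\V]_M\in N^c(M)$ be the class of the closure $\o V_s$ of a generic member. It does not depend on $s$, by generic flatness.

\begin{lemma}\label{class}
1) If $M$ is adapted to $\V$, then $[\V]_{M'}=\pi^*[\V]_M$ for every model $\pi:M'\to M$.

2) If $M$ is adapted to $\V_1$ and $\V_2$, then it is adapted to $\V_1\V_2$, and $[\V_1\V_2]_M=[\V_1]_M[\V_2]_M$.
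\end{lemma}

\begin{proof}
1) The part of $\V_M\times_MM'$ over the boundary $D'$ has dimension at most $\dim S-c+n-1$. So for generic $s$ we have $\dim(\pi^{-1}(\o V_s)\cap D')<n-c$. The pull-back of $\o V_s$ is a cycle supported on $\pi^{-1}(\o V_s)$ that agrees with $V_s$ on $X$. Hence it is the closure of $V_s$.

2) The fibers of $\V_{1,M}\times_M\V_{2,M}$ over $M$ have codimension at least $c_1+c_2$ in $S_1\times S_2$. This gives the first claim. It also shows that the closures of generic members meet $D$ together in dimension less than $n-c_1-c_2$. On $X$ their intersection is proper and reduced, so all multiplicities equal one.
\end{proof}

Thus a family has a class $[\V]$ in the limit $R'=\varinjlim N^*(M)$. For a subvariety $W\subset X$, write $[W]$ for the class of the family of its translates. Since $G$ acts trivially on $N^*(M)$, the projection formula gives
\begin{equation}\label{proj}
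\deg(\alpha\cdot[W])=\int_M\alpha\cdot[\o W]\quad\mbox{for any model $M$ and any }\alpha\in N^*(M).
\end{equation}
Likewise, $\deg(\alpha\cdot[\W])=\int_M\alpha\cdot[\W]_M$ for any family $\W$.

\paragraph{Proof of Theorem \ref{ring}.} By Lemma \ref{class}, the map $\V\mapsto[\V]$ is multiplicative, and the index of two families is the degree of the product of their classes.

We claim that these classes span $R'$. The algebra $N^*(M)$ is generated by Chern classes of globally generated bundles, because the Chern character is rationally surjective and every bundle has a globally generated twist. Let $E$ be such a bundle of rank $d$. Let $\Delta\subset\Gamma(E)^{d-i+1}\times M$ be the locus where $d-i+1$ sections are dependent. It is a locally trivial fibration over $M$. So $M$ is adapted to the family
$$\{(g,b,x):(b,g^{-1}x)\in\Delta\}\subset\bigl(G\times\Gamma(E)^{d-i+1}\bigr)\times X,$$
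and the class of this family is $c_i(E)$. This proves the claim.

The pairing on $R'$ is nondegenerate, as it is on each $N^*(M)$. Hence a combination of families has index zero with all families exactly when its class vanishes. So $R(X)=R'$.

Recall that $C^*(X)$ is the $\Q$-span of subvarieties, modulo the combinations that have index zero with generic translates of every subvariety. Let $\alpha\in N^*(M)$ be the class of such a combination. By (\ref{proj}) it pairs to zero with every $[\o W]$, and hence with every family. So $\alpha=0$, and $C^*(X)\subset R(X)$.\hfill$\square$

\section{Polar classes}
\subsection{Preliminaries}\label{s.prelim}

\paragraph{Segre classes of cones.} Let $C$ be a closed conic subvariety of pure dimension $n$ in a vector bundle over $M$. Its Segre class is $\seg(C)=\sum_j\seg_j(C)$, where $\seg_j(C)$ has codimension $j$ in $M$ (\cite{F}, Chapter 4). The zero section has Segre class $1$. If $C$ has no component in the zero section, then $\seg_0(C)=0$, and for $j\ge 1$
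$$\seg_j(C)=q_*\bigl(h^{j-1}\cap[\P C]\bigr).$$
Here $q:\P C\to M$ is the projection and $h=c_1(\Oc(1))$. We need two properties.

(S1) Suppose that a linear map of bundles kills no nonzero vector of $C$ and maps $C$ birationally onto $C'$. Then $\seg(C)=\seg(C')$, because the map $\P C\to\P C'$ is defined everywhere and preserves $\Oc(1)$.

(S2) Suppose that $C\subset E\times M$ for a vector space $E$. In the equivariant Chow ring $A^*_{\C^*}(E\times M)=A^*(M)[t]$ (see \cite{EG}), with $t$ the class of a hyperplane in $E$,
$$[C]=\sum_j\seg_j(C)\,t^{\dim E-j}.$$
The coefficients with $j\ge1$ are found by restricting to $(E\setminus0)\times M$, whose quotient is $\P(E)\times M$. The remaining one is the multiplicity of the zero section in $C$.

\paragraph{Constructible functions.} Let $\Eu_V$ be the local Euler obstruction of a pure-dimensional variety $V$. We use its standard properties (\cite{M}; \cite{PP}, Lemma 1.1). It is a local analytic invariant, equals $1$ at smooth points, is additive over irreducible components and is multiplicative for products. It restricts to the Euler obstruction on a smooth slice transverse to a Whitney stratification. The functions $\Eu_V$ with $V$ closed and irreducible form a basis of the group of constructible functions.

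For a constructible function $\phi$ on $X$, let $c_*(\phi)\in N^*(M)$ be the MacPherson class of its extension by zero \cite{M}. These classes are compatible with push-forward between models, and $\deg c_*(\phi)=\int_X\phi\,d\chi$. One has $c_*(1_X)=c(\T_M)$ \cite{Al1}. Hence $\pi_*c(\T_{M'})=c(\T_M)$ for $\pi:M'\to M$, and $c_X$ is well defined.

\begin{thm}[\cite{MRWW}, Theorem 1.1]\label{log}
Let $V\subset X$ be closed of pure codimension $c$. Let $\Lambda\subset\T_M^*$ be the closure of the conormal bundle of $V_{\rm reg}$. Then
$$c_*(\Eu_V)=c(\T_M)\cdot\sum_{k\ge0}(-1)^k\seg_{c+k}(\Lambda).$$
\end{thm}

In \cite{MRWW} this is stated in terms of the Chern classes of the cone $\Lambda$. These are the components of $c(\T_M^*)\cdot\seg(\Lambda)$. The signs come from the fact that the characteristic cycle of $\Eu_V$ is $(-1)^{\dim V}$ times the conormal variety.

\subsection{Polar classes with values in the ring of generic conditions}

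\paragraph{Definition of the polar classes.} Let $\V\subset S\times X$ be a family of codimension $c$. Let $\V^\circ$ be the set of smooth points of $\V$ where the projection to $S$ is smooth. At $(s,x)\in\V^\circ$, the normal space $N_x$ to $V_s$ is identified with the normal space to $\V$. This gives a linear map
$$\kappa:T_sS\to N_x.$$
It is surjective because $\V$ is locally a product over $X$. For the family of translates of a subvariety, $\kappa$ evaluates the vector fields from $\g$, up to sign.

Put $\Pc_0=\V$. For $k\ge1$, let $\Pc_k$ be the closure of
$$\{(s,L,x):\ (s,x)\in\V^\circ,\ L\subset T_sS,\ \dim L=c+k-1,\ \kappa(L)\ne N_x\}.$$
This is a family of codimension $c+k$, parameterized by a Grassmann bundle over $S$. We take it to be empty if $c+k>\dim S$.

\begin{defin}\label{polar}
Let $\phi$ be a $G$-invariant constructible function on $S\times X$. Write $\phi=\sum a_\V\Eu_\V$, where the $\V$ are irreducible families. Its polar class is
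$$P(\phi)=\sum_\V a_\V\sum_{k\ge0}(-1)^k[\Pc_k(\V)]\in R(X).$$
For a constructible function $\psi$ on $X$, let $P(\psi)$ be the polar class of the function $(g,x)\mapsto\psi(g^{-1}x)$ on $G\times X$. For a constructible set $V$, put $P(V)=P(1_V)$.
\end{defin}

The subvarieties $\V$ in this expansion are $G$-stable, since the expansion is unique and $G$ is connected. Write $\phi_s=\phi(s,\cdot)$. A generic slice $\{s\}\times X$ is transverse to a given Whitney stratification, so
\begin{equation}\label{slice}
(\Eu_\V)_s=\Eu_{V_s}\quad\mbox{for generic }s.
\end{equation}

\paragraph{The characteristic cone.} Let $\K\subset T^*S\times X$ be the variety whose fiber over $x$ is the conormal variety of $\V_x=\{s:x\in V_s\}$ in $T^*S$. It is closed, $G$-stable and of pure dimension $\dim S+n$. Its fiber over $(s,x)\in\V^\circ$ is $\kappa^*(N_x^*)$. Let
$$C_s\subset T_s^*S\times M$$
be the fiber of $\K_M$ over a generic $s$. It is a reduced cone of pure dimension $n$ (possibly empty), and its part over $\V^\circ$ is dense.

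\begin{lemma}\label{segre}
For any model $M$ and generic $s$, we have $\seg_{c+k}(C_s)=[\Pc_k]_M$ for $k\ge0$, and $\seg_j(C_s)=0$ for $j<c$.
\end{lemma}

\begin{proof}
The last claim holds because $C_s$ lies over $\o V_s$. The case $c=0$ is trivial, and both sides vanish if $c+k>\dim S$. Otherwise take a generic $L\subset T_sS$ of dimension $c+k-1$. The class $h^{c+k-1}\cap[\P C_s]$ is represented by
$$Z=\P C_s\cap(\P(L^\perp)\times M).$$
By Kleiman's theorem for $GL(T_sS)$, this intersection is generically reduced and its part over $\V^\circ$ is dense. Its fiber over $x$ is the projective space dual to $N_x/\kappa(L)$. Again by Kleiman's theorem, the locus where this quotient has dimension $i$ is empty or has codimension $i(k+i-1)$ in $V_s$. For $i\ge2$, its preimage in $Z$ has dimension less than $n-c-k$. So $Z$ maps birationally onto the closure of a generic member of $\Pc_k$.
\end{proof}

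\begin{prop}\label{mult}
Let $\phi_1$ and $\phi_2$ be $G$-invariant constructible functions on $S_1\times X$ and $S_2\times X$. Their product $\phi_1\phi_2$ on $S_1\times S_2\times X$ satisfies $P(\phi_1\phi_2)=P(\phi_1)P(\phi_2)$.
\end{prop}

\begin{proof}
We may assume $\phi_i=\Eu_{\V_i}$. The families are locally products over $X$, and $(\V_1\V_2)_x=\V_{1,x}\times\V_{2,x}$. Hence $\phi_1\phi_2=\Eu_{\V_1\V_2}$, and the characteristic cone of $\V_1\V_2$ is the reduced variety $\K_1\times_X\K_2$.

Let $M$ be adapted to $\K_1$, $\K_2$ and the polar families of $\V_1$, $\V_2$, $\V_1\V_2$. The part of $\K_{1,M}\times_M\K_{2,M}$ over $D$ has dimension at most $\dim S_1+\dim S_2+n-1$. So for generic $s=(s_1,s_2)$, the variety $C_{s_1}\times_MC_{s_2}$ has dimension less than $n$ over $D$. Over $X$ it is reduced and coincides with $C_s$.

Put $E_i=T^*_{s_i}S_i$. We have shown that $C_s$ is the intersection cycle of the pull-backs of $C_{s_1}$ and $C_{s_2}$ to $E_1\times E_2\times M$. By (S2),
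$$\seg(C_s)=\seg(C_{s_1})\,\seg(C_{s_2}).$$
By Lemma \ref{segre}, $P(\Eu_\V)=(-1)^c\sum_j(-1)^j\seg_j(C_s)$. Since codimensions add, this expression is multiplicative too.
\end{proof}

\subsection{Examples}

\paragraph{Hyperplane sections.} Let $X\to\P(E)$ be an equivariant map, where $E$ is a $G$-module, and consider the family of hyperplane sections $H_s$. On a model to which the map extends, $\P C_s=\o H_s$ and $h$ is the hyperplane class $H$. Hence the polar class is $H(1+H)^{-1}$. For spherical $X$, Corollary \ref{general} and Theorem \ref{converse} now give the adjunction formula of \cite{K1}.

\paragraph{Semiabelian varieties.} Let $X=G$ be semiabelian. It has a model on which $\g$ trivializes $\T_M$, so $c_X=\deg$. For a smooth closed $V$ of dimension $d$, Theorem \ref{main} gives $\chi(V)=(-1)^d\,\#P_d(V)$. The points of $P_d(V)$ are the zeros on $V$ of a generic invariant $1$-form. This is the formula of \cite{FK}.

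\paragraph{Translations of $\C^3$.} Let $Q=\{z=xy\}$ and $\Pi=\{x=0\}$. Then $P(\Pi)=[\Pi]$. The curve $P_1(Q)$ is cut out on $Q$ by a generic equation $\alpha y+\beta x=\gamma$, so $[P_1(Q)][\Pi]=1$.

The product $[Q][\Pi]$ is the class of a generic line in a generic plane $x={\rm const}$. The model $\P^1\times\P^2$ is adapted to this family, and there the class is $h_1h_2$. Since $c_1(\T_M)=h_1+2h_2$, we get $c_X([Q][\Pi])=2$. Theorem \ref{main} gives $\chi=2-1=1$, as it should for a line. By contrast, each fixed line $\ell$ has $c_X([\ell])=1$. So $[Q][\Pi]$ is not the class of any line.

\section{Transversality at infinity and proof of Theorem \ref{main}}
\subsection{Preliminaries}

We use the following form of the weak toroidalization theorem.

\begin{thm}[\cite{AK}; \cite{ADK}, Theorem 1.1]\label{tor}
Let $Z_0\to Y_0$ be a dominant morphism of irreducible projective varieties. There are projective birational morphisms $Z\to Z_0$ and $Y\to Y_0$ from smooth varieties, and simple normal crossings divisors $D_Z\subset Z$ and $D_Y\subset Y$, such that the induced map $f:Z\to Y$ is a toroidal morphism. In particular, $f^{-1}(D_Y)\subset D_Z$, and
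$$f^*:f^*\Omega^1_Y(\log D_Y)\to\Omega^1_Z(\log D_Z)$$
is injective on every fiber.
\end{thm}

The last assertion holds because $f$ is formally a dominant toric morphism, and such a morphism is injective on characters. The theorem is not equivariant, and $D_Y$ need not lie over the boundary of a model. Lemma \ref{approx} will take care of both points.

\subsection{Conormal varieties at the boundary}

Let $\V\subset S\times X$ be an irreducible family. Let
$$\N_M\subset T^*S\times\T_M^*$$
be the closure of the conormal bundle of $\V_{\rm reg}$. It is irreducible and $G$-stable, of dimension $\dim S+n$. We write its points as pairs $(\sigma,\xi)$ of covectors.

\begin{thm}\label{infinity}
If $M$ is large, then $\N_M$ contains no point $(0,\xi)$ with $\xi\ne0$.
\end{thm}

For the family of translates of $V$, this says that no nonzero limit of logarithmic conormal vectors to $V$ annihilates all vector fields from $\g$.

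\begin{proof}
Choose a model $M_0$ and any projective completion $\o S$ of $S$. Let $Z_0$ be the closure of $\V$ in $\o S\times M_0$. Apply Theorem \ref{tor} to $Z_0\to M_0$. We get a toroidal morphism $f:Z\to Y$ and a morphism $p:Z\to\o S$.

Apply Lemma \ref{approx} to $Y$ and $D_Y$. For every large $M$ we get an open set $U$ meeting all orbits and a morphism $r:U\to Y$ with $r^{-1}(D_Y)\subset D$. Pull-back of forms therefore gives a map of bundles
$$r^*:r^*\Omega^1_Y(\log D_Y)\to\T_M^*|_U.$$

Let $(0,\xi_0)\in\N_M$. After translating by an element of $G$, we may assume that $\xi_0$ lies over a point of $U$. Choose a holomorphic arc $(\sigma(t),\xi(t))$ in $\N_M$ with value $(0,\xi_0)$ at $t=0$. Let $(s(t),x(t))$ be its image in $S\times U$. As $\N_M$ is irreducible, we can arrange the following for small $t\ne0$: the point $(s(t),x(t))$ is a smooth point of $\V$ over which $Z\to Z_0$ is an isomorphism, and $r^*$ is an isomorphism at $x(t)$.

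The arc $(s(t),x(t))$ lifts to an arc $z(t)$ in $Z$. The lift extends to $t=0$, because $Z$ is complete. For $t\ne0$ write $\xi(t)=r^*\eta(t)$. Since $(\sigma(t),\xi(t))$ is conormal to $\V$, we have
$$p^*\sigma(t)+f^*\eta(t)=0$$
in the fiber of $\Omega^1_Z(\log D_Z)$ at $z(t)$.

Now let $t\to0$. The morphism $p$ is regular at $z(0)$, and $\sigma(t)\to0$ in $T^*S$. So $p^*\sigma(t)\to0$, and hence $f^*\eta(t)\to0$. As $f^*$ is injective on the fiber at $z(0)$, it follows that $\eta(t)\to0$ in the bundle $\Omega^1_Y(\log D_Y)$. Finally, $r^*$ is regular at $x(0)$, so $\xi_0=\lim r^*\eta(t)=0$.
\end{proof}

The statement with the two covectors exchanged is a logarithmic version of Sard's theorem.

\begin{lemma}\label{sard}
For any model $M$ and generic $s$, the variety $\N_M$ contains no point $(\sigma,0)$ with $0\ne\sigma\in T_s^*S$.
\end{lemma}

\begin{proof}
Take a resolution $\widetilde\N\to\N_M$ such that the preimage of $D$ lies in a simple normal crossings divisor $F$. Let $p$ and $q$ be the projections of $\widetilde\N$ to $S$ and $M$. The tautological form $p^*\sigma+q^*\xi$ is a section of $\Omega^1_{\widetilde\N}(\log F)$. It vanishes on the conormal bundle of $\V_{\rm reg}$, and hence everywhere.

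Over a generic $s$, the map $p$ is a submersion on $\widetilde\N$ and on each stratum of $F$. So at every point over $s$, the map $p^*$ embeds $T_s^*S$ into the fiber of $\Omega^1_{\widetilde\N}(\log F)$. If $\xi=0$ at such a point, then $p^*\sigma=0$, and so $\sigma=0$.
\end{proof}

\begin{thm}\label{csm}
Let $\phi$ be a $G$-invariant constructible function on $S\times X$. For every large model $M$ and for generic $s$ (depending on $M$),
$$c_*(\phi_s)=P(\phi)\cdot c(\T_M)\quad\mbox{in }N^*(M).$$
\end{thm}

\begin{proof}
We may assume that $\phi=\Eu_\V$, where $\V$ is irreducible and dominates $S$. Let $M$ satisfy Theorem \ref{infinity} and be adapted to the polar families of $\V$.

For generic $s$, the fiber $\N_s\subset T_s^*S\times\T_M^*$ of $\N_M$ is a reduced cone of pure dimension $n$, and its part over $\V^\circ$ is dense. Over $(s,x)\in\V^\circ$ it consists of the pairs $(-\kappa^*\xi,\xi)$ with $\xi\in N_x^*$. Let $\Lambda_s\subset\T_M^*$ be the closure of the conormal bundle of $(V_s)_{\rm reg}$. Since $\kappa^*$ is injective, both projections
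\begin{equation}\label{two}
C_s\longleftarrow\N_s\longrightarrow\Lambda_s
\end{equation}
are birational. The first kills no nonzero vector by Theorem \ref{infinity}, and the second by Lemma \ref{sard}. Hence both are finite, and $\seg(C_s)=\seg(\Lambda_s)$ by (S1). Now (\ref{slice}), Theorem \ref{log} and Lemma \ref{segre} give
$$c_*(\phi_s)=c(\T_M)\sum_k(-1)^k\seg_{c+k}(\Lambda_s)=c(\T_M)\sum_k(-1)^k[\Pc_k].\eqno\qedhere$$
\end{proof}

\subsection{Applications}

\begin{cor}\label{general}
Let $\phi_i$ be $G$-invariant constructible functions on $S_i\times X$, for $i=1,\ldots,m$. For generic $(s_1,\ldots,s_m)$,
$$\int_X\phi_{1,s_1}\cdots\phi_{m,s_m}\,d\chi=c_X\bigl(P(\phi_1)\cdots P(\phi_m)\bigr).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{csm} to $\phi_1\cdots\phi_m$ on one large model, take degrees, and use Proposition \ref{mult}.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.} In Corollary \ref{general}, take $S_i=G$ and $\phi_i(g,x)=1_{V_i}(g^{-1}x)$.\hfill$\square$

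\medskip
The right-hand side can be computed on any model adapted to the polar families. There is no need to check Theorem \ref{infinity} for that model.

\paragraph{Products in a group.} Let $V$ and $W$ be constructible subsets of any connected algebraic group $G$. The fiber of the multiplication map $V\times W\to G$ over $g$ is $V\cap gW^{-1}$. So the generic fiber has Euler characteristic
$$c_G\bigl(P(V)\,P(W^{-1})\bigr),$$
where $G$ acts on itself by left translations. Applied to constructible functions, this gives the generic value of a convolution. Only one-sided translations are available here, so the problem is not spherical even for $G=SL_2$.

\paragraph{Completeness of the polar class.} No coarser invariant than $P(V)$ could appear in Theorem \ref{main}.

\begin{cor}\label{complete}
Two constructible sets $V,V'\subset X$ have the same polar class if and only if $\chi(V\cap gW)=\chi(V'\cap gW)$ for every closed subvariety $W$ and generic $g$.
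\end{cor}

\begin{proof}
One direction is Theorem \ref{main}. Conversely, let $\alpha\ne0$ be the lowest component of $P(V)-P(V')$, of degree $j$. It pairs nontrivially with some family. By (\ref{proj}), there is then an irreducible $W$ of dimension $j$ with $\deg(\alpha\cdot[W])\ne0$. The lowest component of $P(W)$ is $[W]$. So by Theorem \ref{main} the two Euler characteristics differ by $\deg(\alpha\cdot[W])$.
\end{proof}

\section{The case of spherical homogeneous spaces}

For reductive $G$, we use two known facts. First, $X$ is spherical if and only if all its equivariant completions have finitely many orbits \cite{Akh}. By the remark after Lemma \ref{approx}, it is enough to test models. Second, a spherical $X$ has a log homogeneous model, namely any smooth projective toroidal embedding \cite{BB}.

\paragraph{Proof of Theorem \ref{converse}, part 1.} For $n\le2$ there is nothing to check. Suppose that every model has finitely many orbits. Let $M$ be adapted to a family $\V$. For generic $s$, the closure $\o V_s$ meets each of the finitely many orbits in codimension at least $c$. This means that $M$ is adapted to the translates of $V_s$, so $[V_s]=[\V]$. Hence $C^*(X)=R(X)$. Applying this to the family $g_1V\cap g_2W$ shows that the classical product is defined and agrees with the product in $R(X)$.

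Now suppose that $n\ge3$ and that some model has infinitely many orbits. We proceed in two steps.

{\em Step 1. Some model has a boundary component $E$ that has no dense orbit and on which $G$ acts nontrivially.}

By Noetherian induction, the given model contains a $G$-stable irreducible closed subvariety $Z$ with no dense orbit. On a model $M$ where the ideal of $Z$ is invertible, some boundary component $E$ maps onto $Z$. Then $E$ has no dense orbit.

Suppose that $G$ acts trivially on $E$. Take a generic very ample divisor $\o V\subset M$. Then $W=\o V\cap E$ is irreducible of dimension $n-2\ge1$ and lies in no other boundary component. Let $\pi:M'\to M$ be adapted to the translates of $V=\o V\cap X$. The closure of $V$ in $M'$ contains no orbit. It contains an irreducible subvariety $W'$ mapping onto $W$, and $W'$ lies in a boundary component $E'$. The points of $W'$ are not fixed, so $G$ acts nontrivially on $E'$. Since $W\subset\pi(E')\subset E$, the image of $E'$ has positive dimension and consists of fixed points. So $E'$ has no dense orbit, and we replace $(M,E)$ by $(M',E')$.

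{\em Step 2. Two subvarieties whose product is undefined.}

By Rosenlicht's theorem, $E$ carries a nonconstant invariant rational function $u$. Fix a very ample linear system on $M$, and let $\Sigma$ be the surface cut out by $n-2$ generic members. Then $\Gamma=\Sigma\cap E$ is an irreducible curve. The function $u$ is generically defined and nonconstant on $\Gamma$, and only finitely many points of $\Gamma$ are fixed by $G$.

Let $\o V$ be one more generic member. It contains no orbit $Gy$ with $y\in\Gamma$. Indeed, it misses the fixed points on $\Gamma$, and containing a larger orbit imposes at least two conditions. Hence a generic translate $g\o V$ misses any given finite subset of $\Gamma$. Also, for generic $g$ the curve $\o B_g=\Sigma\cap g\o V$ is smooth and has no component in $D$, since this holds for $g=e$. Put $B_g=\o B_g\cap X$.

Let $\Omega\subset G$ be any dense open set. Choose a generic $g_0\in\Omega$ and a point $y\in\Gamma\cap g_0\o V$. The function $u$ is defined at $y$ and constant on $Gy$. So the orbit closure $F=\o{Gy}$ meets $\Gamma$ in a finite set. Therefore $\o B_g$ misses $F$ for generic $g$, while $\o B_{g_0}$ meets $F$.

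Take a model on which the ideal of $F$ defines an effective divisor $A$. By (\ref{proj}), the degree of $[A]\cdot[B_g]$ is zero for generic $g$ and positive for $g=g_0$. Since $C^*(X)\subset R(X)$, the class of $B_g$ in $C^*(X)$ is not constant on $\Omega$.\hfill$\square$

\paragraph{Proof of Theorem \ref{converse}, part 2.} Homogeneous spaces of reductive groups with $n\le2$ are spherical. Indeed, either a maximal torus has an open orbit, or $X$ is a quotient of $SL_2$ by a one-dimensional subgroup. So (a) and (b) are equivalent by part 1.

Assume (a), and take a log homogeneous model $M$. The loci defining $S_i$ extend to degeneracy loci of generic sections of $\T_M$. As in the proof of Theorem \ref{ring}, this gives $S_i=c_i(\T_M)$. The same holds on all models above $M$, which proves (d). Clearly (d) implies (c).

Assume (c). Then $c_1(\T_{M'})=\pi^*c_1(\T_M)$ for all large $M$ and all $\pi:M'\to M$. So the effective divisor
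$$(K_{M'}+D')-\pi^*(K_M+D)$$
is numerically trivial, and hence zero. Suppose that $M$ has infinitely many orbits. Then some orbit closure $Z$ is not a component of an intersection of boundary divisors. The number $l$ of boundary components containing $Z$ is less than ${\rm codim}\,Z$. The exceptional divisor of the blow-up at the generic point of $Z$ appears on any model $M'$ where the ideal of $Z$ is invertible. Its coefficient in the divisor above is ${\rm codim}\,Z-l>0$, a contradiction. So large models, and hence all models, have finitely many orbits. This proves (a).\hfill$\square$

\paragraph{Proof of Corollary \ref{sphere}.} Apply Theorem \ref{csm} to the translates of $V$. Since $c_*(1_{gV})=c_*(1_V)$ and $c(\T_M)=1+S_1+\ldots+S_n$ on large models, we get the formula for $\langle V\rangle$ and for its top term. In particular, $P(gV)=P(V)$.

By Proposition \ref{mult}, the product formula will follow once we show that $P(\phi_s)=P(\phi)$ for every invariant $\phi$ and generic $s$. We may assume $\phi=\Eu_\V$. Fix a log homogeneous model $M$ that is adapted to $\K$ and is as in the proof of Theorem \ref{csm}. It has finitely many orbits. So for generic $s$, the part of $C_s$ over each orbit $O$ has dimension at most $\dim O$. The same holds for $\Lambda_s$, because the maps (\ref{two}) are finite and surjective. Fix such an $s$, and regard $\Lambda_s$ as a cone in $\g^*\times M$ via the inclusion of $\T_M^*$.

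Let $\pi:M'\to M$ be any model. Each of its finitely many orbits is a fiber bundle over an orbit of $M$. So the preimage of $\Lambda_s$ in $\g^*\times M'$ has dimension less than $n$ over the boundary. Thus the pull-back of the cycle $\Lambda_s$ is the closure of the conormal bundle in $\T_{M'}^*=\pi^*\T_M^*$. By (S2) and Theorem \ref{log}, the class $c_*(\phi_s)$ on $M'$ is the pull-back of the one on $M$. It therefore equals $P(\phi)\,c(\T_{M'})$ for every $M'$, with the same $s$. For large $M'$ it also equals $P(\phi_s)\,c(\T_{M'})$, by Theorem \ref{csm}. Hence $P(\phi_s)=P(\phi)$.\hfill$\square$

\medskip
For example, let $V$ be any smooth closed subvariety of dimension $d$ in a reductive group, and take polar varieties with respect to left and right translations. With $S_0=1$ and $P_0(V)=V$, we get
$$\chi(V)=\sum_{k=0}^d(-1)^k\,S_{d-k}\cdot P_k(V).$$
Each term is the number of intersection points of generic translates of two subvarieties of the group.

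\end{document}
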